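\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[$G$-unirationality of del Pezzo surfaces (degree 1)]{Equivariant
unirationality of del Pezzo surfaces of degree 1}
\author{Claude}
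\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan characterized the $G$-unirational complex del Pezzo surfaces of
degree at least $3$ and left degree $1$ open.
We prove that every del Pezzo surface of degree $1$ is $G$-unirational when
$G$ is cyclic of order other than $10$, $15$, $20$ and $30$, when $G$ is an
abelian $p$-group, and when $G \simeq S_3$.
Hence Duncan's theorem holds in degree $1$, for all groups, outside a subset
of codimension $5$ in moduli.
It also follows that every finite cyclic group action on a rational surface is
unirational, with possible exceptions only on an explicit one-parameter family of
surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group.  A complex variety $X$ with a $G$-action is called
\emph{$G$-unirational} if it receives a dominant equivariant rational map from
a linear representation of $G$.  By \cite{DR}, this holds exactly when every
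twist of $X$ by a $G$-torsor is unirational over its field of definition.
Our starting point is Theorem~1.4 of \cite{Dun}.

\begin{thm}[Duncan] \label{thm:Duncan}
For a faithful action of $G$ on a del Pezzo surface $X$ of degree $d \ge 3$,
these conditions are equivalent:
\begin{enumerate}
\item $X$ is $G$-unirational;
\item every abelian subgroup of $G$ fixes a point of $X$;
\item $X$ is $G_p$-unirational for every Sylow subgroup $G_p$ of $G$;
\item $X$ is $G_p$-unirational for every Sylow $p$-subgroup $G_p$ with $p \mid d$.
\end{enumerate}
\end{thm}

Duncan showed that this fails for $d=2$.  For $d=1$, the base point of $|-K_X|$
is fixed by all automorphisms, so (b) always holds.  To extend the theorem to
degree $1$ one must therefore show that $X$ is always $G$-unirational.
The proof for $d \ge 3$ uses the fact that a del Pezzo surface with a rational
point is unirational, and this is an open problem in degree $1$.

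Our main result is the following.

\begin{thm} \label{thm:main}
Let $X$ be a complex del Pezzo surface of degree $1$ on which $G$ acts
faithfully.  Then $X$ is $G$-unirational in each of the following cases.
\begin{enumerate}
\item $G$ is cyclic and $|G| \notin \{10,15,20,30\}$.
\item $G$ is abelian of prime power order.
\item $G \simeq S_3$.
\end{enumerate}
\end{thm}

No generality assumption is made on $X$.
The surfaces of degree $1$ have $8$ moduli.  Counting parameters in the normal
forms of \cite[\S 6.7]{DI}, one sees that the only automorphism groups occurring
in families of dimension greater than $3$ are $C_2$, $C_4$ and $C_2^2$.
We obtain:

\begin{cor}
Outside a closed subset of codimension $5$ in the moduli space, a del Pezzo
surface $X$ of degree $1$ is $\Aut(X)$-unirational.  For such $X$, all four
conditions of Theorem~\ref{thm:Duncan} hold for every $G \subset \Aut(X)$.
\end{cor}

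For cyclic groups, degree $1$ is the only difficult case among all rational
surfaces.  This leads to a statement about the whole plane Cremona group.

\begin{thm} \label{thm:Cremona}
Let a finite cyclic group $G$ act faithfully on a complex rational surface $X$.
Then $X$ is $G$-unirational, except possibly when $|G| \in \{10,15,20,30\}$ and
$X$ is $G$-birational to a del Pezzo $G$-surface of the form
\begin{equation} \label{eq:five}
y^2 = x^3 + \alpha u^4x + \delta u^6 + t^5u , \qquad \alpha,\delta \in \bbC .
\end{equation}
\end{thm}

\begin{remark}
In degree $2$, cohomological obstructions to $G$-unirationality were found in
\cite{TZ,STZ}.  Positive results are due to Scavia \cite[Lemma~2.2]{Sca} for
cyclic groups, and to Gao \cite[Proposition~3.4]{Gao} for groups fixing a point
off the ramification curve.
\end{remark}

\begin{remark}
In degree $1$, the case where $\Pic(X)^G$ has rank at least $2$ follows from
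work of Koll\'ar and Mella \cite{KM}.
Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} constructed unirational
surfaces of degree $1$ and Picard rank $1$ over several fields, and proved that
all real surfaces of degree $1$ are unirational; see also \cite{Mas}.
Following an idea of Dolgachev and Gross, they dominate the surface by a torsor
under its elliptic fibration.  Section~\ref{sec:twist} is an equivariant form
of their method.  For the Bertini involution it produces the same cover as
\cite[\S 5]{CLOP}.

That method gives nothing when $H^1(G,\Pic X)=0$ and $\Pic(X)^G \simeq \bbZ$.
This happens for a group of order $6$ on every surface $y^2=x^3+f(t,u)$, and for
the cyclic groups of order $12$ and $24$ which contain it.  We treat these by a
different construction, which is the main point of the paper.
We exhibit a sextic form $\Phi$ in four variables, and a two-parameter family of
planes in $\bbP^3$ over each of which $y^2=x^3+\Phi$ acquires a nonzero section.
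Every squarefree binary sextic is the restriction of $\Phi$ to a line.
Intersecting that line with the planes parametrizes the surface.
\end{remark}

\begin{example}
The surface $X$ given by $y^2=x^3+tu(t^4-16u^4)$ has an automorphism of order
$24$ which acts irreducibly on $K_X^\perp \otimes \bbQ$.  Formula
\eqref{eq:phi} below gives a dominant map $\bbC^2 \dasharrow X$ under which
this automorphism lifts to a diagonal matrix.
\end{example}

\begin{remark}
We do not obtain the full extension of Theorem~\ref{thm:Duncan} to degree $1$.
We have not decided the cyclic groups of order $10$, $15$, $20$ and $30$, which
act only on the surfaces \eqref{eq:five}.  We make no claim for non-cyclic
groups other than those in Theorem~\ref{thm:main}.
\end{remark}

Section~\ref{sec:prelims} collects background and treats cyclic actions on conic
bundles and in degree at least $2$.  Sections~\ref{sec:twist}
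and~\ref{sec:isotrivial} contain the two constructions.
In Section~\ref{sec:cyclic} we prove Theorems~\ref{thm:main}(a)
and~\ref{thm:Cremona}.  The rest of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:noncyclic}.

\section{Preliminaries}
\label{sec:prelims}

We work over $\bbC$ unless another field is named, and we put
$\omega=e^{2\pi i/3}$.

\subsection{Del Pezzo surfaces}

Every rational $G$-surface is $G$-birational to a smooth projective one.
By contracting orbits of disjoint $(-1)$-curves, one then reaches either a
$G$-equivariant conic bundle over $\bbP^1$, or a del Pezzo surface with
invariant Picard rank $1$; see \cite[\S 3]{DI}.  We call the result a
\emph{minimal model}.

A del Pezzo surface $X$ of degree $1$ is a smooth surface
\[ y^2 = x^3 + f_4(t,u)\,x + f_6(t,u) \]
in $\bbP(1,1,2,3)$, where $f_j$ is a form of degree $j$.  The base point of
$|-K_X|$ is $O=(0:0:1:1)$.  The group $\Aut(X)$ is the stabilizer of
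$(f_4,f_6)$ in $\GL_2(\bbC)$, acting on $(t,u)$ and fixing $x$ and $y$.
A scalar matrix $\lambda$ acts in the same way as
$(x,y) \mapsto (\lambda^{-2}x,\lambda^{-3}y)$.  In particular, $-1$ is the
Bertini involution.

Smoothness forces $f_6 \ne 0$, so the scalars in $\Aut(X)$ lie in $\mu_6$.
All of $\mu_6$ occurs if and only if $f_4=0$, and then $f_6$ is squarefree.
In that case we write $\rho$ for the automorphism $x \mapsto \omega x$.

Since $(1:0:0:0)$ is not a singular point of $X$, either $t^4$ occurs in $f_4$,
or one of $t^6$, $t^5u$ occurs in $f_6$.  The same holds with $t$ and $u$
exchanged.  So every $\diag(\lambda,\nu) \in \Aut(X)$ satisfies
\begin{equation} \label{eq:eigen}
1 \in \{\lambda^4,\ \lambda^6,\ \lambda^5\nu\}
\quad\text{and}\quad
1 \in \{\nu^4,\ \nu^6,\ \lambda\nu^5\} ,
\end{equation}
where $\lambda^4$ and $\nu^4$ may be omitted if $f_4=0$.
Hence the order of any automorphism divides $20$, $24$ or $30$.
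An automorphism of order $5$ has an eigenvalue equal to $1$, and it forces $X$
to have the form \eqref{eq:five}.

Let $S$ be the blowup of $X$ at $O$.  The map $(t:u)$ makes $S$ an elliptic
surface with irreducible fibers, and the exceptional curve is its zero section.
We use the following standard facts \cite{Shi}.
The $(-1)$-curves on $S$ are the sections, and translation by a section is an
automorphism of $S$.  With the height pairing, the group $\Lambda$ of sections
is the lattice $E_8$.  As an $\Aut(X)$-module it is isomorphic to
$K_X^\perp \subset \Pic(X)$.  Its roots are the sections $(x,y)=(q,r)$ in which
$q$ and $r$ are forms of degrees $2$ and $3$.  Two sections are disjoint if and
only if their difference is a root.

\subsection{Equivariant Unirationality}

The property of being $G$-unirational passes to subgroups of $G$, and to targets
of dominant equivariant rational maps.

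Let $Y$ be a projective $G$-variety, let $V$ be a faithful representation, and
put $K=\bbC(V)^G$.  The \emph{generic twist} of $Y$ is the generic fiber of
$(V \times Y)/G \to V/G$.  A fixed point of $Y$ gives a $K$-point of the generic
twist.  If the generic twist is $K$-unirational, then extending scalars to
$\bbC(V)$ gives a dominant equivariant map $V \times \bbA^n \dasharrow Y$, with
trivial action on $\bbA^n$.  Thus $Y$ is $G$-unirational.

\begin{prop} \label{prop:fixed}
Let $Y$ be a smooth projective $G$-surface with a fixed point.  Suppose that $Y$
is a del Pezzo surface of degree at least $3$, or a $G$-equivariant conic bundle
over $\bbP^1$ with at most $7$ singular fibers.  Then $Y$ is $G$-unirational.
\end{prop}

\begin{proof}
The first case is \cite[Corollary~2.2]{Dun}.
By \cite[Corollary~8]{KM}, a conic bundle over $\bbP^1_K$ with a $K$-point and at
most $7$ singular geometric fibers is $K$-unirational.  In the second case we
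apply this to the generic twist.  Its base has a $K$-point, and so is $\bbP^1_K$.
\end{proof}

\begin{prop} \label{prop:cyclicEasy}
Let $G$ be cyclic, and let $Y$ be a del Pezzo $G$-surface of degree at least $2$
or any $G$-equivariant conic bundle over $\bbP^1$.  Then $Y$ is $G$-unirational.
\end{prop}

\begin{proof}
Degree at least $3$ is \cite[Corollary~2.4]{Dun}.  For the other cases take
$V=\bbC$ with a faithful character $\chi$, so that $K$ is the function field of
a curve.

Degree $2$ is \cite[Lemma~2.2]{Sca}; here is an argument.  The $K$-points of the
generic twist are Zariski dense, by \cite{GHS} and \cite[IV.6.10]{Kol}.
A del Pezzo surface of degree $2$ is unirational once it has a rational point
lying neither on the ramification curve nor on four exceptional curves
\cite[Corollary~3.3]{STV}.

Let $Y \to \bbP^1$ be a conic bundle.  In a suitable coordinate, $G$ acts on the
base by $\chi^k$ for some $k \ge 1$.  Pull $Y$ back along the equivariant map
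$V \to \bbP^1$, $z \mapsto z^k$.  The generic fiber of the pullback is a smooth
conic over $\bbC(V)$ with a semilinear $G$-action.  It descends to a conic over
$K$, which is $\bbP^1_K$ by Tsen's theorem.  So the pullback is $G$-birational to
$V \times \bbA^1$, and it dominates $Y$.
\end{proof}

\section{Twisting by translations}
\label{sec:twist}

Let $X$ be a del Pezzo $G$-surface of degree $1$.  Suppose that
$\xi \in \Lambda \otimes \bbQ$ satisfies $g\xi-\xi \in \Lambda$ for all
$g \in G$.  Then
\[ g * z = g(z) + (g\xi-\xi) \]
defines a second action of $G$ on $S$.  We denote this $G$-surface by $S_\xi$.
Choose $n>0$ with $n\xi \in \Lambda$.  The fiberwise map
$\pi(z)=nz+n\xi$ satisfies $\pi(g*z)=g(\pi(z))$.  Hence \emph{$S_\xi$ dominates
$X$ equivariantly}.

\begin{prop} \label{prop:det}
If $G=\langle g \rangle$ and $\det(1-g \mid \Lambda) \ne \pm 1$, then $X$ is
$G$-unirational.
\end{prop}

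\begin{proof}
If the determinant is $0$, then $\Pic(X)^G$ has rank at least $2$.  A minimal
model of $X$ is then a conic bundle or has degree at least $2$, and
Proposition~\ref{prop:cyclicEasy} applies.

Otherwise we can choose $\xi \in (1-g)^{-1}\Lambda$ with $\xi \notin \Lambda$.
A section $P$ is stable under the new action only if $g$ fixes $P+\xi$.  This
would give $P=-\xi$, so $S_\xi$ has no $G$-stable $(-1)$-curve.  Since $K_S^2=0$,
a minimal model of $S_\xi$ cannot be a del Pezzo surface of degree $1$.
By Proposition~\ref{prop:cyclicEasy}, $S_\xi$ is $G$-unirational, and so is $X$.
\end{proof}

For non-cyclic groups we will need the case $n=2$ in coordinates, and for
singular surfaces as well.

\begin{lem} \label{lem:twoCover}
Let $Z \subset \bbP(1,1,2,3)$ be a possibly singular surface
\[ y^2 = x^3 + h_2(t,u)\,x^2 + h_4(t,u)\,x + r(t,u)^2 \]
whose generic fiber over $\bbP^1$ is smooth.  Let
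$G = \langle g \rangle \times \langle -1 \rangle$ be a finite subgroup of
$\GL_2(\bbC)$, where $g$ fixes the forms $h_2$, $h_4$, $r$.
Then $Z$ is birational to the double plane
\begin{equation} \label{eq:quartic}
w^2 = (v^2-h_2)^2 - 8rv - 4h_4 .
\end{equation}
Let $g$ act on \eqref{eq:quartic} through $(t,u)$, and let $-1$ act by
$w \mapsto -w$.  With this action, \eqref{eq:quartic} dominates $Z$
equivariantly.
\end{lem}

\begin{proof}
Put $P=(0,r)$.  The line $y=vx-r$ through $-P$ meets the cubic in two more
points, given by $x^2+(h_2-v^2)x+h_4+2rv=0$.  So $v=(y+r)/x$ and
$w=2x+h_2-v^2$ define a birational map onto \eqref{eq:quartic}.  It commutes
with $g$, and it turns $z \mapsto P-z$ into $w \mapsto -w$.  The map
$z \mapsto 2z-P$ is then dominant and equivariant.
\end{proof}

After translating $x$, the lemma applies whenever there is a section $(q,r)$
given by $g$-invariant forms.

\section{A construction for the surfaces $y^2=x^3+f$}
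\label{sec:isotrivial}

In this section $f$ is a squarefree binary sextic and $X$ is the surface
$y^2=x^3+f(t,u)$.  The group $\mu_6$ is generated by an element acting on
$\Lambda$ as $-\rho$.  Since $1+\rho=-\rho^2$ is invertible on $\Lambda$,
Section~\ref{sec:twist} produces no new surface for a group containing $\mu_6$.

\begin{thm} \label{thm:isotrivial}
There is a dominant $G$-equivariant rational map $\bbC^2 \dasharrow X$, for a
diagonal action of $G$ on $\bbC^2$, in each of the following cases.
\begin{enumerate}
\item $f$ is arbitrary and $G=\mu_6$.
\item $f=tu(\alpha t^4+\epsilon t^2u^2+\delta u^4)$, and $G \simeq C_{12}$ is
generated by $\rho$ and $\diag(i,-i)$.
\item $f=tu(\alpha t^4+\delta u^4)$, and $G \simeq C_{24}$ is generated by
$\rho$ and $\diag(\zeta^5,\zeta^{-1})$, where $\zeta$ has order $8$.
\end{enumerate}
\end{thm}

\subsection{An identity}

Consider the sextic form
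\[
\Phi(a,b,c,d) = b\,\bigl( a(3c^2-ad)^2 + 8b^2c(3ad-c^2) - 16b^4d \bigr) .
\]
Up to a constant, it is $b/d$ times the discriminant of
$3a\tau^4+8b\tau^3+6c\tau^2+d$.  It satisfies
\begin{equation} \label{eq:weights}
\Phi(p^8a,\,p^6b,\,p^4c,\,d) = p^{30}\,\Phi(a,b,c,d) .
\end{equation}
For a parameter $A$, put $B=3A^2+6A-1$ and $N=9A-1$, and let $H_A$ be the plane
\[ 3A^2a + Bb + 6Ac + d = 0 . \]
Define the following forms in $a,b,c$:
\begin{align*}
e &= c+Aa, \\
M &= (3A+1)e+2(5A-1)b, \\
Q &= 3e^2-4be+4(1-6A)b^2-N(A-1)ab, \\
R &= 3e^3-6be^2+4(2-9A)b^2e-4(9A^2-8A+1)b^3+NabM .
\end{align*}

\begin{lem} \label{lem:identity}
On the plane $H_A$ we have
\begin{equation} \label{eq:key}
3R^2-Q^3 = N^2\,\Phi .
\end{equation}
Moreover,
\begin{equation} \label{eq:cubes}
9(A-1)^3R = -9(A-1)^2MQ + 4M^3 - 4N^2\bigl(e+(A+1)b\bigr)^3 .
\end{equation}
\end{lem}

\begin{proof}
Put $z=ab$.  On $H_A$ we have
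\[
3c^2-ad=3e^2+Bz, \qquad bc=be-Az, \qquad bd=3A^2z-6Abe-Bb^2 .
\]
Substituting these in
$\Phi=z(3c^2-ad)^2+24z(bc)(bd)-8(bc)^3-16b^4(bd)$ gives
$\Phi=\Phi_3z^3+3\Phi_2z^2+3\Phi_1z+\Phi_0$, where
\begin{align*}
\Phi_3 &= B^2-64A^3, &
\Phi_1 &= 3e^4-40Ab^2e^2-8Bb^3e-16A^2b^4, \\
\Phi_2 &= 2Be^2+64A^2be+8ABb^2, &
\Phi_0 &= -8b^3(e^3-12Ab^2e-2Bb^3).
\end{align*}
Write $Q=Q_0-N(A-1)z$ and $R=R_0+NMz$.  Comparing powers of $z$, we see that
\eqref{eq:key} follows from the four identities
\begin{align*}
N(A-1)^3 &= \Phi_3, & 2MR_0+(A-1)Q_0^2 &= N\Phi_1, \\
M^2-(A-1)^2Q_0 &= \Phi_2, & 3R_0^2-Q_0^3 &= N^2\Phi_0
\end{align*}
between forms in $b$ and $e$.  Each is checked by expanding both sides.
In \eqref{eq:cubes} the terms involving $z$ cancel.  What remains is an identity
of binary cubics, which is checked in the same way.
\end{proof}

\subsection{The parametrization}

Suppose that $f=\Phi(a,b,c,d)$, where $a,b,c,d$ are now linear forms in $t,u$.
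For general $(p,\gamma) \in \bbC^2$, put $A=(\gamma^3+1)/9$, so that
$N=\gamma^3$.  The linear equation
\begin{equation} \label{eq:linear}
3A^2p^8\,a(t,u) + Bp^6\,b(t,u) + 6Ap^4\,c(t,u) + d(t,u) = 0
\end{equation}
determines a point $(t:u)$.  It says that the vector $(p^8a,p^6b,p^4c,d)$ lies on
$H_A$.  Evaluate $Q$ and $R$ at this vector, and set
\begin{equation} \label{eq:phi}
\varphi(p,\gamma) =
\left( t : u : \frac{Q}{\gamma^2p^{10}} : \frac{\sqrt3\,R}{\gamma^3p^{15}} \right).
\end{equation}
By \eqref{eq:weights} and \eqref{eq:key}, this point lies on $X$.

\begin{prop} \label{prop:dominant}
The map $\varphi : \bbC^2 \dasharrow X$ is dominant.  It carries
$p \mapsto -p$ to the Bertini involution, and $\gamma \mapsto \omega\gamma$ to
$\rho$.
\end{prop}

\begin{proof}
Neither substitution changes \eqref{eq:linear}, $Q$ or $R$, so the second
statement is clear from \eqref{eq:phi}.

On the line $\gamma=0$ we have $A=1/9$, and the numbers $3A^2$, $B$, $6A$ are all
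nonzero.  The forms $a,b,c,d$ have no common zero in $\bbP^1$, because $f$ is
squarefree.  So the solution $(t:u)$ of \eqref{eq:linear} is not constant along
this line.

Suppose that $\varphi$ is not dominant.  The closure of its image is then a
$\rho$-stable rational curve; let $\Gamma$ be its normalization.
The fixed locus of $\rho$ on $X$ consists of $O$ and the curve $x=0$, which has
genus $2$.  So $\rho$ has only finitely many fixed points on $\Gamma$.
The induced map $\bbC^2 \dasharrow \Gamma$ is defined at the general point of the
line $\gamma=0$.  This line is fixed pointwise by $\gamma \mapsto \omega\gamma$,
so it is contracted to a point of $\Gamma$.  Hence $(t:u)$ is constant along it,
a contradiction.
\end{proof}

\subsection{Every sextic is a restriction of $\Phi$}

We first refine the classical decomposition of a binary sextic as a square minus
a cube, which goes back to Cayley and Clebsch.

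\begin{lem} \label{lem:normalForm}
There are a quadratic form $q$ and linearly independent linear forms $m,k$ such
that
\begin{equation} \label{eq:normalForm}
f = 3\left( mq-\tfrac49(m^3+k^3) \right)^2 - q^3 .
\end{equation}
\end{lem}

\begin{proof}
Fix a root $P=(q,r)$ of $\Lambda$, so that $f=r^2-q^3$.  The roots $P$, $\rho P$,
$\rho^2P$ sum to zero and span a lattice $A_2$.  Each of the six minimal weights
of $A_2 \subset E_8$ is the projection of $27$ roots.  So there are $27$ roots
$P'=(q',r')$ with
\[ \langle P',\rho P \rangle=-1, \qquad \langle P',\rho^2P \rangle=1 . \]
For each of them, $P'+\rho P$ and $P'-\rho^2P$ are roots.  The chords computing
these two sums have slopes
\[
l_1=\frac{r'-r}{q'-\omega q}, \qquad l_2=\frac{r'+r}{q'-\omega^2q} .
\]
The square of each slope is the sum of the $x$-coordinates of three roots, so
$l_1$ and $l_2$ are linear forms.  From $r'^2-r^2=q'^3-q^3$ we get $q'=q+l_1l_2$,
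and then
\[ 2r = \bigl((1-\omega^2)l_2-(1-\omega)l_1\bigr)\,q + l_1l_2(l_2-l_1) . \]
With $m=-\frac i2(\omega^2l_1+\omega l_2)$ and
$k=\frac i2(\omega l_1+\omega^2l_2)$, this reads
\begin{equation} \label{eq:r}
r=\sqrt3\,\left( mq-\tfrac49(m^3+k^3) \right) .
\end{equation}
The pair $(m,k)$ determines $(l_1,l_2)$, and hence $P'$.  So \eqref{eq:r} has at
least $27$ solutions $(m,k)$.

Consider a solution in which $m$ and $k$ are multiples of one linear form $l$.
Then $l$ divides $r \ne 0$, which leaves at most three choices of $l$ up to
scaling.  The form $q$ is not a multiple of $l^2$, since $f$ is not a multiple of
$l^6$.  So, given $l$, equation \eqref{eq:r} determines $m$ and $k^3$.
There are therefore at most $9$ dependent solutions, and an independent one
exists.
\end{proof}

\begin{lem} \label{lem:line}
There are linear forms $a,b,c,d$ in $t,u$ with $f=\Phi(a,b,c,d)$.
\end{lem}

\begin{proof}
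Write $f$ as in \eqref{eq:normalForm}.  As $f$ has six distinct zeros in
$\bbP^1$, there is a vector $v \in \bbC^2$ with $f(v)=0$ and $k(v) \ne 0$.
Let $m_0,k_0,q_0$ be the values of $m,k,q$ at $v$.  Since $f(v)=0$, there is a
number $e_0$ with
\[ q_0=3e_0^2, \qquad m_0q_0-\tfrac49(m_0^3+k_0^3)=3e_0^3 . \]
Here $e_0 \ne 0$, as otherwise $v$ would be a multiple zero of $f$.
These equations give
\[ k_0^3 = -\left(m_0-\tfrac32e_0\right)^2(m_0+3e_0) . \]
Since $k_0 \ne 0$, we may rescale $v$ so that $m_0+3e_0=-4$.  Put $A=e_0+1$.
Then $A \ne 1$, $m_0=-(3A+1)$ and $k_0^3=N^2$.  In particular $N \ne 0$.

Define linear forms $e$ and $b$ by
\[
(3A+1)e+2(5A-1)b=-(A-1)m, \qquad e+(A+1)b=(A-1)k/k_0 .
\]
This system has determinant $3(A-1)^2$, so $e$ and $b$ exist and are linearly
independent.  At $v$ its solution is $e=e_0$, $b=0$.  Thus $q-3e^2$ vanishes at
$v$ and is divisible by $b$.  Since $N(A-1) \ne 0$, there is a linear form $a$
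with
\[ q=3e^2-4be+4(1-6A)b^2-N(A-1)ab . \]
Put $c=e-Aa$, and define $d$ by the equation of $H_A$.  Then $Q=q$, and
\eqref{eq:cubes} gives $R=mq-\frac49(m^3+k^3)$.  By \eqref{eq:key} we have
$f=N^2\Phi(a,b,c,d)$.  Finally, multiply $a,b,c,d$ by a sixth root of $N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotrivial}]
Part (a) follows from Lemma~\ref{lem:line} and Proposition~\ref{prop:dominant}.

In (b) and (c) we have $\alpha\delta \ne 0$, and $f$ is determined by
$\epsilon^2/(\alpha\delta)$ up to a diagonal change of coordinates.  Such a change
does not affect $G$.  Now
\[
\Phi(t,u,\kappa t,t)
= tu\bigl((3\kappa^2-1)^2t^4+8\kappa(3-\kappa^2)t^2u^2-16u^4\bigr) ,
\]
and the invariant $-4\kappa^2(3-\kappa^2)^2/(3\kappa^2-1)^2$ of this form takes
every complex value.  So we may assume that $(a,b,c,d)=(t,u,\kappa t,t)$, with
$\kappa=0$ in case (c).

Let $\zeta^4=1$ in case (b), and $\zeta^8=1$ in case (c).  The vector
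$(p^8t,\,p^6u,\,\kappa p^4t,\,t)$ is unchanged by
$(p,t,u) \mapsto (\zeta p,t,\zeta^{-6}u)$.  So if $\varphi(p,\gamma)=(t:u:x:y)$,
then
\[
\varphi(\zeta p,\gamma) = (t:\zeta^{-6}u:\zeta^{-10}x:\zeta^{-15}y)
= (\zeta^5t:\zeta^{-1}u:x:y) .
\]
With Proposition~\ref{prop:dominant}, this shows that $\varphi$ is equivariant
for the diagonal action of $G \simeq \mu_4 \times \mu_3$, respectively
$G \simeq \mu_8 \times \mu_3$.
\end{proof}

\section{Cyclic groups}
\label{sec:cyclic}

We now show that the two constructions cover all the cyclic groups in
Theorem~\ref{thm:main}.

\begin{lem} \label{lem:trace}
Let $X$ be a del Pezzo surface of degree $1$.  If $h \in \Aut(X)$ is not a
scalar, then $\tr(h \mid \Lambda)>-4$.
\end{lem}

\begin{proof}
By the Lefschetz formula, the fixed locus of $h$ on $S$ has Euler characteristic
$4+\tr(h \mid \Lambda)$.  It lies in the two $h$-stable fibers.  Each of these is
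irreducible and contains a fixed point on the zero section.  So each fiber either
contributes a positive number, or is fixed pointwise and contributes at least
$0$.  They are not both fixed pointwise, because their images in $X$ cross
transversally at $O$ and $h \ne 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $g$ be a generator, which we may take to be diagonal.
By Proposition~\ref{prop:det}, we may assume that $\det(1-g \mid \Lambda)=\pm1$.
The $n$th cyclotomic polynomial takes the value $0$ at $1$ if $n=1$, and the
value $p$ if $n>1$ is a power of a prime $p$.  So the order of each eigenvalue of
$g$ on $\Lambda$ has at least two prime factors.

The order of $g$ divides $20$, $24$ or $30$, and it is not $10$, $15$, $20$ or
$30$.  It is therefore $6$, $12$ or $24$, and every eigenvalue has order
divisible by $6$.  Write $G=\langle \sigma \rangle \times \langle \tau \rangle$,
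where $\sigma$ has order $2$, $4$ or $8$ and $\tau$ has order $3$.  Neither
$\sigma$ nor $\tau$ fixes a nonzero vector of $\Lambda$.

It follows that $\tau$ has trace $-4$.  By Lemma~\ref{lem:trace} it is a scalar,
so $f_4=0$ and $\langle \tau \rangle=\langle \rho \rangle$.  If $\sigma$ has
order $2$, then it has trace $-8$ and is also a scalar.  Then $G=\mu_6$, and
Theorem~\ref{thm:isotrivial}(a) applies.

Suppose that $\sigma=\diag(\lambda,\nu)$ has order $4$ or $8$.
By \eqref{eq:eigen}, we have $\lambda^2=1$ or $\lambda^5\nu=1$, and also
$\nu^2=1$ or $\lambda\nu^5=1$.  If one of $\lambda^2$, $\nu^2$ were $1$, then so
would be the other, contrary to the order of $\sigma$.
Hence $\sigma=\diag(\zeta^5,\zeta^{-1})$ with $\zeta$ of order $4$ or $8$.
The monomial $t^ju^{6-j}$ is invariant only if $\zeta^{6(j-1)}=1$.  So we are in
case (b) or (c) of Theorem~\ref{thm:isotrivial}.
\end{proof}

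\begin{proof}[Proof of Theorem~\ref{thm:Cremona}]
Replace $X$ by a minimal model.  By Proposition~\ref{prop:cyclicEasy}, we may
assume that it is a del Pezzo surface of degree $1$.
Theorem~\ref{thm:main}(a) then applies unless $|G| \in \{10,15,20,30\}$.  In those
cases $X$ has an automorphism of order $5$, so it has the form \eqref{eq:five}.
\end{proof}

\section{Non-cyclic groups}
\label{sec:noncyclic}

In this section $X$ is a del Pezzo surface of degree $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We may assume that $G$ is generated by $\diag(\omega,\omega^2)$ and the exchange
of $t$ and $u$.  Its invariants are generated by $tu$ and $r=t^3+u^3$.
By smoothness $r^2$ occurs in $f_6$, so after scaling $X$ is given by
\[ y^2-r^2=(x-e_1tu)(x-e_2tu)(x-e_3tu) . \]
The $e_j$ are distinct, again by smoothness.  The $(-1)$-curves $(e_1tu,r)$ and
$(e_2tu,-r)$ are $G$-stable and disjoint.  Contracting them gives a cubic surface
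with a fixed point, and Proposition~\ref{prop:fixed} applies.
\end{proof}

Now let $G$ be a non-cyclic abelian $p$-group.  We may take it to be diagonal, so
that it contains $\mu_p \times \mu_p$.  In particular it contains a scalar of
order $p$, so $p$ is $2$ or $3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $p=3$]
There are no automorphisms of order $9$, so $G$ is generated by $\rho$ and
$g=\diag(\omega,1)$.  After scaling, $f_4=0$ and
$f_6=t^6+2\epsilon t^3u^3+u^6$.  The root
$P=(\kappa u^2,\,t^3+\epsilon u^3)$, where $\kappa^3=\epsilon^2-1$, is fixed by
$g$.

Take $\xi=(\rho-1)^{-1}P$, so that $g*z=g(z)$ and $\rho*z=\rho(z)+P$.
The sections $0$, $P$, $P+\rho P$ form an orbit in $S_\xi$.  They are disjoint,
since their differences are roots.  As the fibers of $S$ are irreducible,
contracting these sections gives a smooth cubic surface.
The fiber $t=0$ is an elliptic curve fixed pointwise by $g$.  On it, the new
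action of $\rho$ is not a translation, and so has a fixed point.
By Proposition~\ref{prop:fixed}, $S_\xi$ is $G$-unirational, and so is $X$.
\end{proof}

For $p=2$ we will apply Lemma~\ref{lem:twoCover} twice.  We need two more lemmas.

\begin{lem} \label{lem:tangent}
Let $\Psi(x,T,U)$ be a cubic form with $\Psi(x,T,0)=\prod_{j=1}^3(x-e_jT)$, where
the $e_j$ are distinct.  Then there are $\eta \in \bbC$ and a linear form $L$ such
that $\Psi(e_1T+\eta U,T,U)=U\,L(T,U)^2$.
\end{lem}

\begin{proof}
The left side is $U$ times a quadratic form in $T,U$.  The discriminant of that
form is a polynomial in $\eta$ with leading term $(e_2-e_3)^2\eta^4$, so it has a
root.
\end{proof}

\begin{lem} \label{lem:nodal}
Let $Y$ be a rational surface $w^2=F$, where $F$ is a reduced ternary quartic.
Let an abelian group $G$ act on $Y$, linearly on the three variables and by a
character on $w$.  Suppose that $G$ fixes a singular point of the quartic, and a
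point on an equivariant resolution of $Y$.  Then $Y$ is $G$-unirational.
\end{lem}

\begin{proof}
Choose diagonal coordinates $x_0,x_1,x_2$ in which the singular point is
$(1:0:0)$.  Then $F=q_2x_0^2+q_3x_0+q_4$, where $q_j$ is a form of degree $j$ in
$x_1,x_2$.  The sextic $q_3^2-4q_2q_4$ is nonzero, because $F$ is reduced and $Y$
is rational.  Projection to $(x_1:x_2)$ thus makes $Y$ equivariantly birational
to a smooth conic bundle with at most $6$ singular fibers.
For abelian groups, the existence of a fixed point is a birational invariant of
smooth projective varieties \cite[Proposition~A.2]{RY}.  So
Proposition~\ref{prop:fixed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $p=2$]
Since $G$ contains $\mu_2 \times \mu_2$, the surface is $y^2=\Psi(x,t^2,u^2)$ for
a cubic form $\Psi$.  The fibers $t=0$ and $u=0$ are smooth, because a singular
point of either would be singular on $X$.  The monomials $t^5u$ and $tu^5$ do not
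occur, so the argument for \eqref{eq:eigen} gives $G \subset \mu_4 \times \mu_4$.
The scalar $i$ is not in $G$.  After possibly exchanging $t$ and $u$, we get
\[
G=\langle g \rangle \times \langle -1 \rangle, \qquad
g=\diag(\zeta,1), \qquad \zeta \in \{-1,i\} .
\]

\emph{The first cover.}
There is a section $(q,r)$ given by $g$-invariant forms.  For $\zeta=-1$ this
follows from Lemma~\ref{lem:tangent}.  For $\zeta=i$, the only terms of the
equation which involve $t$ are $t^4(\alpha x+\delta u^2)$ with $\alpha \ne 0$, and
we take $q=-\delta u^2/\alpha$.  In both cases $u$ divides $r$.

By Lemma~\ref{lem:twoCover}, $X$ is dominated by a rational surface $Y$ of the
form
\[ w^2=\kappa t^4+t^2F_2(u,v)+F_4(u,v) , \]
on which $G$ acts by $t \mapsto \zeta t$ and $w \mapsto -w$.  If $\zeta=i$, then
$F_2=0$.  The curve $t=0$ on $Y$ is birational to the fiber $t=0$ of $X$, so
$F_4$ is squarefree.  The constant $\kappa$ is the value of $h_2^2-4h_4$ at
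$(1,0)$.  It is nonzero because the fiber $u=0$, namely $y^2=x(x^2+h_2x+h_4)$, is
smooth.

Change the coordinates $u,v$ so that $F_4=v\prod_{j=1}^3(u-e_jv)$, with distinct
$e_j$.  The substitution $x=uv$, $y=wv$ makes $Y$ equivariantly birational to
\[
Z: \quad y^2=\prod_{j=1}^3(x-e_jv^2)+t^2F_2(x,v^2)+\kappa t^4v^2 .
\]
Here $G$ acts through the matrices $\diag(\zeta,1)$ and $-1$ in the variables
$(t,v)$.  The fiber $t=0$ is smooth, and hence so is the generic fiber.
Write $G=\langle g' \rangle \times \langle -1 \rangle$ with
$g'=\diag(-\zeta,-1)$.

We now apply Lemma~\ref{lem:twoCover} to $Z$ and $g'$, calling the new variable
$s$.  This gives a rational double plane $w^2=F(t,v,s)$ which dominates $Z$.
The quartic $F$ is reduced, since the generic fiber over $(t:v)$ has genus $1$.
It remains to choose the section and to find the fixed points required by
Lemma~\ref{lem:nodal}.

\emph{The second cover for $\zeta=i$.}
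Use the section $(e_1v^2,\sqrt\kappa\,t^2v)$.  Then
\[ F=(s^2-c_1v^2)^2-8\sqrt\kappa\,t^2vs-c_2v^4 \]
for constants $c_1,c_2$.  The point $(1:0:0)$ is a $G$-fixed node.  The
exceptional curve above it is the conic $w^2=-8\sqrt\kappa\,vs$.  The group acts
diagonally on this conic, so it fixes the point $v=w=0$.

\emph{The second cover for $\zeta=-1$.}
Lemma~\ref{lem:tangent}, with $T=v^2$ and $U=t^2$, gives a section
$(e_1v^2+\eta t^2,\ tL(v^2,t^2))$, which is invariant under $v \mapsto -v$.
We have $\eta \ne 0$, since $T(F_2(e_1,1)T+\kappa U)$ is not a square.

The fiber of $Z$ at $(t,v)=(1,0)$ is $y^2=x^2(x+F_2(1,0))$.  The section meets
it at a point $(\eta,m\eta)$ with $m^2=\eta+F_2(1,0)$.  Formula
\eqref{eq:quartic} then gives
\[ F(1,0,s)=(s+m)^2\bigl((s-m)^2-4\eta\bigr) . \]
The group $G$ acts by $v \mapsto -v$ and $w \mapsto -w$, so it fixes the line
$v=0$ of the plane pointwise.  Since $F$ is even in $v$, the point $(1:0:-m)$ is
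singular on the quartic.  Since $\eta \ne 0$, the polynomial $F(1,0,s)$ also has a
simple root.  The point of the double plane above this root is smooth and fixed
by $G$.

In both cases Lemma~\ref{lem:nodal} shows that the double plane is
$G$-unirational.  Hence so are $Z$, $Y$ and $X$.
\end{proof}

Cyclic $p$-groups are covered by part (a), so the proof of
Theorem~\ref{thm:main} is complete.

\begin{thebibliography}{CLOP}

\bibitem[CLOP]{CLOP}
I.~Cheltsov, K.~Loginov, D.~Orlov and Yu.~Prokhorov,
\emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

\bibitem[DI]{DI}
I.~Dolgachev and V.~Iskovskikh,
\emph{Finite subgroups of the plane Cremona group},
in Algebra, arithmetic, and geometry, Vol.~I, Progr. Math. 269,
Birkh\"auser, 2009, 443--548.

\bibitem[Dun]{Dun}
A.~Duncan,
\emph{Equivariant unirationality of del Pezzo surfaces of degree 3 and 4},
Eur. J. Math. 2 (2016), 897--916.

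\bibitem[DR]{DR}
A.~Duncan and Z.~Reichstein,
\emph{Versality of algebraic group actions and rational points on twisted
varieties}, J. Algebraic Geom. 24 (2015), 499--530.

\bibitem[Gao]{Gao}
R.~Gao,
\emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of
degree 2}, arXiv:2610.39284.

\bibitem[GHS]{GHS}
T.~Graber, J.~Harris and J.~Starr,
\emph{Families of rationally connected varieties},
J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[Kol]{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM}
J.~Koll\'ar and M.~Mella,
\emph{Quadratic families of elliptic curves and unirationality of degree 1 conic
bundles}, Amer. J. Math. 139 (2017), 915--936.

\bibitem[Mas]{Mas}
A.~Massarenti, \emph{Unirational Fano threefolds}, arXiv:2608.22333.

\bibitem[RY]{RY}
Z.~Reichstein and B.~Youssin,
\emph{Essential dimensions of algebraic groups and a resolution theorem for
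$G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o,
Canad. J. Math. 52 (2000), 1018--1056.

\bibitem[STV]{STV}
C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado,
\emph{On the unirationality of del Pezzo surfaces of degree 2},
J. Lond. Math. Soc. (2) 90 (2014), 121--139.

\bibitem[Sca]{Sca}
F.~Scavia,
\emph{A counterexample to a conjecture of Duncan on versal actions},
arXiv:2607.25118.

\bibitem[STZ]{STZ}
F.~Scavia, Yu.~Tschinkel and Z.~Zhang,
\emph{Birational invariance of higher Amitsur groups}, arXiv:2605.02763.

\bibitem[Shi]{Shi}
T.~Shioda, \emph{On the Mordell--Weil lattices},
Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

\bibitem[TZ]{TZ}
Yu.~Tschinkel and Z.~Zhang,
\emph{Cohomological obstructions to equivariant unirationality},
arXiv:2504.10204.

\end{thebibliography}

\end{document}
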